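\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\vh}{{\bf h}}
\newcommand{\eps}{\varepsilon}

\title{Poisson statistics for sets defined by divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11N25, Secondary 11N69, 11K36}

\begin{document}

\begin{abstract}
Hooley showed that the spacings between reduced residues become
Poissonian, and Montgomery and Vaughan proved Erd\H{o}s's conjecture
that the normalized spacings have bounded moments. We prove both
statements for the integers divisible by no element of an arbitrary
finite set, with no coprimality condition and uniformly in the set. We
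also determine exactly when the integers with a divisor in $(y,z]$ have
Poisson spacings. Our main criterion is that a set defined by
divisibility has Poisson spacings if two of its elements are very
likely to be nearly coprime. It rests on a moment bound that holds for
every such set, and in particular for every set of multiples.
\end{abstract}

\maketitle

\section{Introduction}

Let $\dots<x_0<x_1<\dots$ be the integers coprime to $q$, and let
$s=q/\phi(q)$ be the average gap between them. For a random set of the
same small density, a proportion of about $e^{-t}$ of the gaps exceed
$ts$, and so the normalized gaps $\Delta_j=(x_{j+1}-x_j)/s$ have bounded
moments. In 1940 Erd\H{o}s \cite{Er40} conjectured that the mean of
$\Delta_j^2$ is indeed bounded independently of $q$. Hooley \cite{Ho}
proved this for exponents below $2$, and established the exponential
law as $s\to\infty$. In 1986 Montgomery and Vaughan \cite{MV} proved the
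conjecture for every exponent.

These theorems have been extended in several directions. Granville and
Kurlberg \cite{GK} gave a general criterion for Poisson spacings in sets
built by the Chinese remainder theorem. Aryan \cite{Ar} bounded the
moments for tuples of reduced residues. Gorodetsky, Mangerel and Rodgers
\cite{GMR} found the moments, in short intervals, of the integers sifted
by a thin set of pairwise coprime moduli. In each case membership is a
conjunction of independent conditions, so that the correlations of the
set are Euler products.

What happens if the moduli have common factors? Given a finite set $B$
of integers exceeding $1$, call $n$ {\sl $B$-free} if no element of $B$
divides it. The other integers form the {\sl set of multiples} of $B$
(see \cite{Ha96}). Now there is no product formula, and even the density
is hard to estimate. For $B=(y,2y]\cap\Z$ the study of the density of the
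multiples goes back to Besicovitch \cite{Be} and Erd\H{o}s \cite{Er35},
and its order of magnitude was found, after work of Tenenbaum \cite{Te},
only in 2008 by Ford \cite{Fo}. As far as we know, neither Hooley's law
nor Erd\H{o}s's bound was known for general $B$-free sets, or for this
set of multiples. We prove both, in both settings.

We need some notation. A non-empty set $\Omega\subset\Z$ is {\sl defined
by divisibility}, with modulus $q$, if whether $n\in\Omega$ depends only
on the greatest common divisor $(n,q)$. Write $r$ for its density and
$s=1/r$, define $x_j$ and $\Delta_j$ as above, and let $M_\gamma$ be the
mean of $\Delta_j^\gamma$ over a period. Along a sequence of such sets
with $s\to\infty$, the spacings {\sl become Poisson distributed} if, for
any $t_1,\dots,t_m\ge0$, the proportion of $j$ with $\Delta_{j+i}>t_i$
for $1\le i\le m$ tends to $e^{-(t_1+\dots+t_m)}$.

\begin{thm}\label{thm:free}
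Let $B$ be any finite set of integers exceeding $1$, and let $\Omega$ be
the set of $B$-free integers. For every $\gamma>0$ we have
$M_\gamma\ll_\gamma1$, uniformly in $B$. As $s\to\infty$, the spacings
become Poisson distributed and $M_\gamma\to\Gamma(\gamma+1)$.
\end{thm}

Taking for $B$ a set of primes gives the theorems of Hooley and of
Montgomery and Vaughan, neither of which is used in the proof. For the
Poisson law one need not average over a whole period:

\begin{cor}\label{cor:finite}
Suppose that the elements of $B$ have no prime factor exceeding $y$. If
$s\to\infty$ and $\log x/\log y\to\infty$, then the spacings between the
$B$-free integers in $[1,x]$ become Poisson distributed.
\end{cor}

Both parts of Theorem~\ref{thm:free} can fail for sets of multiples (see
section~\ref{sec:counter}). For the classical example we have a complete
answer.

\begin{thm}\label{thm:interval}
Let $\Omega$ be the set of integers with a divisor in $(y,z]$, where
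$z\ge y+1$. Suppose that $y\to\infty$ and $\log z\sim\log y$, which is
the condition for $s\to\infty$. The spacings become Poisson distributed
if and only if $z-y\to\infty$, and in that case
$M_\gamma\to\Gamma(\gamma+1)$ for every $\gamma>0$.
\end{thm}

Behind these results is a general criterion. Choose $m,m'$ independently
and uniformly from $\Omega$ modulo $q$, and put
$$
\kappa(D)=\pr\big((m,m',q)>D\big).
$$

\begin{thm}\label{thm:main}
Consider a sequence of sets defined by divisibility, with $s\to\infty$.
Suppose that for every $\eta>0$ there is a $c>0$ for which
\begin{equation}\label{eq:hyp}
\kappa(s^\eta)\ll s^{-c}.
\end{equation}
Then the spacings become Poisson distributed, and
$M_\gamma\to\Gamma(\gamma+1)$ for every $\gamma>0$.
\end{thm}

Hypothesis (\ref{eq:hyp}) concerns only pairs, yet it controls
correlations of all orders. This is possible because no set defined by
divisibility can cluster very much. Let $n$ be uniformly distributed
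modulo $q$, and let $N_H$ be the number of elements of $\Omega$ among
$n+1,\dots,n+H$.

\begin{thm}\label{thm:universal}
For every set defined by divisibility, all integers $H,k\ge1$ and every
$\eps>0$,
$$
\E|N_H-rH|^k\ll_{k,\eps}H^\eps(1+rH)^{k/2}.
$$
Consequently $M_\gamma\ll_{\gamma,\eps}s^\eps$ for every $\gamma>0$.
\end{thm}

\begin{rem}
The implied constants do not depend on the set or on its modulus. The
factors $H^\eps$ and $s^\eps$ cannot be omitted; we do not know their
optimal size.
\end{rem}

\begin{rem}
On dividing by $q$, the set $\Omega$ becomes the set of all reduced
fractions whose denominators lie in an arbitrary prescribed set of
divisors of $q$. The case $k=2$ of Theorem~\ref{thm:universal} is thus
related to the overlap estimates in the Duffin--Schaeffer problem
\cite{PV,KM}. The point here is to have every $k$.
\end{rem}

We prove Theorem~\ref{thm:universal} in section~\ref{sec:moments}, by
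bounding the $k$-th moment for one function by the $(k/2)$-th moment for
another function of the same kind. In section~\ref{sec:corr} we split
$\Omega$ according to the value of $(n,q)$. Each piece is a product set,
so the Chinese remainder theorem gives the correlations between nearly
coprime pieces, and Theorem~\ref{thm:universal} disposes of the others.
The applications are in sections~\ref{sec:free} and~\ref{sec:interval}.

\section{From counts to spacings}\label{sec:primer}

For an interval $I$, let $N(I)$ be the number of integers $h\in I$ with
$n+h\in\Omega$. Define the {\sl $k$-level correlation}
$$
R_k(I_1,\dots,I_k)=
\sum_{\substack{h_i\in I_i\\ h_i\text{ distinct}}}
\pr(n+h_1,\dots,n+h_k\in\Omega).
$$
We write $|I|$ for the number of integers in $I$.

\begin{lem}\label{lem:primer}
Let $s\to\infty$. Suppose that, for any disjoint bounded intervals
$J_i\subset(0,\infty)$, the counts $N(sJ_i)$ converge jointly to
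independent Poisson variables whose means are the lengths of the $J_i$.
Then the spacings become Poisson distributed. The hypothesis holds if
$R_k(sJ_1,\dots,sJ_k)$ tends to the product of the lengths of the $J_i$,
for all $k$ and all bounded intervals $J_i\subset(0,\infty)$.
\end{lem}

\begin{proof}
The last assertion is the method of factorial moments. By the hypothesis
and translation invariance, the point process $(\Omega-n)/s$ converges
in distribution to the Poisson process of intensity one
\cite[Chapter~16]{Ka}. Let $\Phi$ count the points in $(0,1]$ for which
the next $m$ gaps exceed $t_1,\dots,t_m$. This functional is continuous
at almost every realization of the Poisson process, for which its mean
is $e^{-(t_1+\dots+t_m)}$. It is bounded by $N((0,s])$, which is
uniformly integrable because both its distribution and its mean
converge. Hence $\E\Phi\to e^{-(t_1+\dots+t_m)}$. Finally, $\E\Phi$ is
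$r\lfloor s\rfloor$ times the proportion that we want.
\end{proof}

To treat moments, note that $\pr(N_H=0)$ is $r$ times the mean of
$\max(x_{j+1}-x_j-H,0)$. So the proportion of gaps exceeding $2H$ is at
most $\pr(N_H=0)/(rH)$. Therefore, if $m>\gamma$ and
\begin{equation}\label{eq:void}
\pr(N_H=0)\le C\,(rH)^{-m}\qquad\text{for all }H\ge s,
\end{equation}
then $M_\gamma\ll_{\gamma,m}1+C$. If the spacings become Poisson
distributed and (\ref{eq:void}) holds for every $m$ with $C=O_m(1)$,
then $M_\gamma\to\int_0^\infty t^\gamma e^{-t}\,dt=\Gamma(\gamma+1)$, by
uniform integrability.

We shall also use Rosenthal's inequality \cite{Ro} in the following
form. If $X$ is a sum of independent variables with values in $\{0,1\}$,
and $k\ge2$, then
\begin{equation}\label{eq:ros}
\E|X-\E X|^k\ll_k(1+\E X)^{k/2}.
\end{equation}

\section{Moments via a square function}\label{sec:moments}

\subsection{An inequality for Ramanujan expansions}

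Let $\tau$ be the divisor function, and write $\|f\|_k=(\E|f|^k)^{1/k}$.
The next lemma is a version of Bourgain's square function estimate for
product spaces \cite{Bo}. Related inductions over the primes occur in
the fundamental lemma of \cite{MV} and in work of Chang \cite{Ch}.

\begin{lem}\label{lem:square}
For each $d\mid q$, let $f_d(n)$ be a real-valued linear combination of
the functions $e^{2\pi ian/d}$ with $(a,d)=1$. For even $k\ge2$,
$$
\Big\|\sum_{d\mid q}f_d\Big\|_k^2\le
\Big\|\sum_{d\mid q}\tau(d)^{k+2}f_d^2\Big\|_{k/2}.
$$
\end{lem}

\begin{proof}
If some prime divides exactly one of $d_1,\dots,d_k$, then
$\E f_{d_1}\cdots f_{d_k}=0$. Let $\sum'$ denote a sum over the
remaining tuples of divisors of $q$. It suffices to prove that, for
non-negative numbers $u_i(d)$,
\begin{equation}\label{eq:tensor}
\sideset{}{'}\sum_{d_1,\dots,d_k}\ \prod_{i=1}^ku_i(d_i)\le
\prod_{i=1}^k\Big(\sum_{d\mid q}\tau(d)^{k+2}u_i(d)^2\Big)^{1/2},
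\end{equation}
for we may then take $u_i(d)=|f_d(n)|$ and average over $n$.

If (\ref{eq:tensor}) holds for coprime moduli $q'$ and $q''$, then it
holds for $q'q''$: fix the parts of the $d_i$ dividing $q''$, apply the
inequality for $q'$, and then apply the inequality for $q''$ to the
resulting square roots. So let $q$ be a power of $p$, and normalize each
factor on the right to be $1$. Put $a_i=u_i(1)$,
$b_i=\sum_{j\ge1}u_i(p^j)$ and $\beta=\max_i(1-a_i^2)$. By the
Cauchy--Schwarz inequality,
$$
b_i^2\le(1-a_i^2)\sum_{j\ge1}(j+1)^{-k-2}\le2^{-k-1}\beta .
$$
The left side of (\ref{eq:tensor}) is therefore at most
$$
\prod_ia_i+\sum_{\substack{S\subset\{1,\dots,k\}\\|S|\ge2}}\
\prod_{i\in S}b_i\le\sqrt{1-\beta}+\frac\beta2\le1. \qedhere
$$
\end{proof}

\begin{prop}\label{prop:smooth}
Let $k\ge2$ be a power of $2$, let $H\ge2$, and suppose that $q$ has no
prime factor exceeding $H^K$. Let $G:\Z\to[0,1]$ depend only on $(n,q)$
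and have mean $\mu$. Then, for every $\eps>0$,
$$
\Big\|\sum_{h=1}^HG(n+h)-\mu H\Big\|_k\ll_{k,K,\eps}H^\eps(1+\mu H)^{1/2}.
$$
\end{prop}

\begin{proof}
Expand $G=\sum_{d\mid q}g(d)c_d$ in Ramanujan sums, where
$g(d)=\E(Gc_d)/\phi(d)$ and $g(1)=\mu$. We have $|c_d(n)|\le(n,d)$, and
the mean of $(n,d)$ is at most $\tau(d)$. Hence
\begin{equation}\label{eq:coef}
|g(d)|\le\frac{\E\big(G(n)\cdot(n,d)\big)}{\phi(d)}\le\frac{\tau(d)}{\phi(d)}.
\end{equation}
Put $f_1=0$, and $f_d(n)=g(d)\sum_{h=1}^Hc_d(n+h)$ for $d>1$. Complete
periods contribute nothing to this sum, so
$|f_d|\le|g(d)|\,d\,\tau(d)\le\tau(d)^3$. Using this for one factor in
$f_d^2$ and the triangle inequality for the other, we get
\begin{equation}\label{eq:star}
\sum_{d\mid q}\tau(d)^{k+2}f_d(n)^2\le\sum_{h=1}^HG^*(n+h),
\end{equation}
where $G^*(n)=\sum_{d\mid q}\tau(d)^{k+5}|g(d)|\,(n,d)$.

We next show that $G^*$ has essentially the same size and mean as $G$.
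Define
$$
W(n)=\sum_{d\mid q}\tau(d)^{k+6}\frac{(n,d)}{\phi(d)}.
$$
The two inequalities in (\ref{eq:coef}) give
$$
G^*\le W\qquad\text{and}\qquad
\E G^*\le\sum_{d\mid q}\tau(d)^{k+6}|g(d)|\le\E(GW).
$$
Now $W$ is a product of independent factors $W_p$, one for each
$p^\ell\|q$. We have $W_p=1+O_k(1/p)$ if $p\nmid n$, and
$W_p\ll_k(v+1)^{k+7}$ if $(n,p^\ell)=p^v$. Thus
$\E W_p^m=1+O_{k,m}(1/p)$, and so $\E W^m\ll(\log 2H)^{O_{k,m}(1)}$ for
every fixed $m$. Let $W^\sharp=W\cdot1_{W>H^\eps}$. Taking $m$ large
gives $\|W^\sharp\|_k\ll1/H$.

Put $G_1=H^{-\eps}G^*\cdot1_{W\le H^\eps}$. This function depends only
on $(n,q)$, takes values in $[0,1]$, and satisfies
$$
G^*\le H^\eps G_1+W^\sharp,\qquad
\E G_1\le H^{-\eps}\E(GW)\le\mu+O(1/H).
$$
We have $\|\sum_{h\le H}G_1(n+h)\|_{k/2}\ll H^\eps(1+\mu H)$. This is
trivial for $k=2$, and for $k\ge4$ it follows by induction from the
proposition with exponent $k/2$. By Lemma~\ref{lem:square} and
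(\ref{eq:star}),
$$
\Big\|\sum_df_d\Big\|_k^2\ll H^{2\eps}(1+\mu H)+H\|W^\sharp\|_{k/2}
\ll H^{2\eps}(1+\mu H). \qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

We may assume that $H\ge2$ and that $k\ge2$ is a power of $2$. Write
$q=q_1q_2$, where $q_1$ is composed of the primes up to $w=H^{k+2}$ and
$q_2$ of the larger primes.

Let $p^\ell\|q_2$. We compare the vector of greatest common divisors
$(n+h,p^\ell)$, $1\le h\le H$, with a vector of independent entries
having the same marginal distributions. In the first vector at most one
entry differs from $1$. Each outcome with exactly one such entry has its
probability multiplied by $(1-1/p)^{H-1}$ on passing to the second
vector, while the outcome $(1,\dots,1)$ does not become less likely. The
total variation distance is therefore
$$
\frac Hp\Big(1-\big(1-1/p\big)^{H-1}\Big)\le\frac{H^2}{p^2}.
$$
Different primes are independent by the Chinese remainder theorem.
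Making this replacement for every $p\mid q_2$ thus turns $N_H$ into a
variable $\widetilde N\in[0,H]$ at total variation distance at most
$H^2/w=H^{-k}$. In particular
$$
\E|N_H-rH|^k\le1+\E|\widetilde N-rH|^k.
$$

Let $G(n)$ be the proportion of the residue class of $n$ modulo $q_1$
that lies in $\Omega$. It depends only on $(n,q_1)$ and has mean $r$.
Given $n$ modulo $q_1$, the variable $\widetilde N$ is a sum of
independent indicators with total mean $Z=\sum_{h\le H}G(n+h)$. By
(\ref{eq:ros}) and Proposition~\ref{prop:smooth},
$$
\|\widetilde N-rH\|_k\ll\|1+Z\|_k^{1/2}+\|Z-rH\|_k\ll H^\eps(1+rH)^{1/2}.
$$
Since $\eps$ is arbitrary, the first assertion follows. Taking $k=2m+2$
and $\eps\le1$, Markov's inequality gives (\ref{eq:void}) with
$C\ll_{m,\eps}s^\eps$, and this proves the second. \qed

\section{Correlations of nearly coprime elements}\label{sec:corr}

\subsection{Averaging the local factors}

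For $a\mid q$ let $\pi(a)=\pr((n,q)=a)$. Given $k\ge2$ divisors
$a_1,\dots,a_k$ of $q$ and $\vh=(h_1,\dots,h_k)\in\Z^k$, define
$\rho(\vh)$ by
$$
\pr\big((n+h_i,q)=a_i\text{ for all }i\big)=\rho(\vh)\prod_i\pi(a_i).
$$
Then $\rho=\prod_{p^\ell\|q}\rho_p$, where $\rho_p$ is defined in the
same way for the modulus $p^\ell$. Each $\rho_p$ has mean $1$ over a
period, since the $n+h_i$ are independent when $\vh$ is random.

Let $v_p$ be the second largest of the exponents of $p$ in
$a_1,\dots,a_k$, counted with repetition. Say that the largest belongs
to $a_1$. On replacing $n$ by $n-h_1$, we see that $\rho_p$ depends only
on $\vh$ modulo $p^{v_p+1}$. On dropping the conditions with $i\ge2$, we
get
\begin{equation}\label{eq:local}
\rho_p(\vh)\le\Big(\frac{p^{v_p}}{1-1/p}\Big)^{k-1}.
\end{equation}

Put $L(a)=\prod_{p\mid a}(1+p^{-1/2})$. Call the tuple
$(a_1,\dots,a_k)$ {\sl $D$-good} if $L(a_i)\le D$ for all $i$ and
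$(a_i,a_j)\le D$ for all $i\ne j$. The next lemma is a uniform variant
of Gallagher's singular series average \cite{Ga}. As in
\cite[section~3.2]{GK}, we expand into local errors of mean zero and
treat small and large divisors separately.

\begin{lem}\label{lem:average}
There are constants $\alpha\in(0,1)$ and $C\ge1$, depending only on $k$,
such that for every $D$-good tuple and all intervals $I_i\subset[1,H]$,
$$
\sum_{\substack{h_i\in I_i\\h_i\text{ \rm distinct}}}\rho(\vh)
=\prod_i|I_i|+O_k(D^CH^{k-\alpha}).
$$
\end{lem}

\begin{proof}
Let $\rho_0$ be the product of those $\rho_p$ with $v_p\ge1$. It has
mean $1$ and period
$$
M=\prod_{v_p\ge1}p^{v_p+1}\le\prod_{i<j}(a_i,a_j)^2\le D^{k^2},
$$
and $\rho_0\le M^{k-1}$ by (\ref{eq:local}).

For the other primes $p\mid q$ write $\rho_p=1+\psi_p$, so that $\psi_p$
has period $p$ and mean zero. Let $A$ be the product of the primes
dividing $a_1\cdots a_k$, and let $V=\prod_{i<j}|h_i-h_j|$. If
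$p\nmid A$, then $\rho_p=(1-\nu/p)(1-1/p)^{-k}$, where the $h_i$ occupy
$\nu$ classes modulo $p$. If $p\mid A$, then $\rho_p$ equals
$(1-1/p)^{1-k}$ or $0$, the latter only when $p\mid V$. In all cases
\begin{equation}\label{eq:psi}
|\psi_p(\vh)|\le C_1\,(p,A)\,(p,V)/p^2,
\end{equation}
where $C_1\ge1$ depends only on $k$. Expand $\rho=\rho_0\sum_d\psi_d$,
where $d$ runs over squarefree products of these primes and
$\psi_d=\prod_{p\mid d}\psi_p$.

\smallskip
\noindent{\em The terms with $d\le H^{1/4}$.} The function
$\rho_0\psi_d$ has period $Md$, and it is $O_k(M^{k-1}d)$ by
(\ref{eq:psi}). Its mean is $1$ for $d=1$ and $0$ otherwise. Incomplete
periods, and vectors with two equal coordinates, account for
$O_k(MdH^{k-1})$ values of $\vh$. So these terms contribute
$\prod_i|I_i|+O_k(M^kH^{k-1/4})$.

\smallskip
\noindent{\em The terms with $d>H^{1/4}$.} Let $\beta=1/k^2$. For
distinct $h_i$ we have $1\le V\le H^{k^2}$, and so
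$(1+C_1)^{\omega(V)}\ll_kH^{\beta/8}$. By (\ref{eq:psi}),
$$
\sum_{d>H^{1/4}}|\psi_d|\le H^{-\beta/4}\prod_p(1+p^\beta|\psi_p|)
\ll_kH^{-\beta/8}L(A)^{C_1}\prod_{i<j}(A,h_i-h_j)^\beta.
$$
Since $\beta\binom k2\le\frac12$, H\"older's inequality bounds the sum
of the last product over $\vh$ by
$$
2H^{k-1}\sum_{h=1}^H(A,h)^{1/2}\le2H^k\sum_{d\mid A}d^{-1/2}=2H^kL(A).
$$
As $L(A)\le D^k$ and $\rho_0\le D^{k^3}$, the lemma follows with
$\alpha=\beta/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In this subsection the implied constants may depend on the sequence of
sets.

\begin{prop}\label{prop:corr}
Assume (\ref{eq:hyp}). For each $k$ there is a $c>0$ such that, if
$s\le H\le s^2$ and $I_1,\dots,I_k\subset[1,H]$ are intervals, then
$$
R_k(I_1,\dots,I_k)=\prod_i\big(r|I_i|\big)+O\big(s^{-c}(rH)^{k+1}\big).
$$
\end{prop}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Put $t=rH$ and
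$D=s^{\alpha/(2C)}$, with $\alpha$ and $C$ as in
Lemma~\ref{lem:average}. We split $R_k$ according to the values
$a_i=(n+h_i,q)$. These run over the divisors of $q$ lying in $\Omega$,
whose weights $\pi(a)$ add up to $r$.

For every fixed $m$,
$$
\sum_{a\mid q}\pi(a)L(a)^m=\prod_{p\mid q}\big(1+O_m(p^{-3/2})\big)\ll_m1,
$$
so the divisors with $L(a)>D$ have total weight $O(s^{-3})$. The
$D$-good tuples therefore have total weight
$r^k(1+O(\kappa(D)+s^{-2}))$. By Lemma~\ref{lem:average} they contribute
\begin{equation}\label{eq:good}
\prod_i\big(r|I_i|\big)+O\big(t^k(\kappa(D)+s^{-\alpha/2})\big).
\end{equation}

The other tuples contribute at most $\E(N_H^k1_{\mathcal E})$. Here
$\mathcal E$ is the event that $\Omega\cap(n,n+H]$ contains either an
element $m$ with $L((m,q))>D$, or distinct elements $m,m'$ with
$(m,m',q)>D$. The first possibility has probability $O(Hs^{-3})=O(1/s)$.

For the second we may now assume that $a=(m,q)$ and $a'=(m',q)$ satisfy
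$L(a),L(a')\le D$. Then $\sum_{p\mid a}p^{-1/2}\le2\log s$, so
$\sum_{p\mid a,\,p>s}1/p\ll1$ and $a/\phi(a)\ll\log s$; likewise for
$a'$. Let $g=(a,a')$. For this pair of divisors, $\rho(h,h')$ vanishes
unless $g\mid h-h'$. Also $\rho_p\le1$ when $p\nmid aa'(h-h')$. So
(\ref{eq:local}) gives, for distinct $h,h'\in[1,H]$,
$$
\rho(h,h')\le g\prod_{p\mid aa'(h-h')}(1-1/p)^{-1}\ll g\log^3s.
$$
There are at most $2H^2/g$ such pairs $h,h'$ with $g\mid h-h'$. The
pairs $a,a'$ with $g>D$ have total weight at most $r^2\kappa(D)$. Hence
$$
\pr(\mathcal E)\ll s^{-1}+t^2\kappa(D)\log^3s.
$$
By the Cauchy--Schwarz inequality and Theorem~\ref{thm:universal},
\begin{equation}\label{eq:bad}
\E(N_H^k1_{\mathcal E})\ll_\eps
s^\eps t^{k+1}\big(s^{-1}+\kappa(D)\big)^{1/2}.
\end{equation}
By (\ref{eq:hyp}), $\kappa(D)$ is bounded by a fixed negative power of
$s$. Taking $\eps$ small enough in (\ref{eq:bad}) and adding
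(\ref{eq:good}) proves the proposition.
\end{proof}

By Lemma~\ref{lem:primer}, the spacings become Poisson distributed. It
remains to prove (\ref{eq:void}) with $C=O_m(1)$. Let $t=rH\ge1$, and
let $c\le1$ be admissible in Proposition~\ref{prop:corr} for all
$k\le2m$.

Suppose first that $t^{m+1}\le s^c$. The $k$-th factorial moment of
$N_H$ is then $t^k+O(s^{-c}t^{k+1})$, while that of a Poisson variable
of mean $t$ is $t^k$. Expressing the central moment in terms of
factorial moments, we find that
$$
\E(N_H-t)^{2m}\ll t^m+s^{-c}t^{2m+1}\ll t^m,
$$
and so $\pr(N_H=0)\ll t^{-m}$.

If instead $t^{m+1}>s^c$, then $H=st$ is at most a fixed power of $t$.
Theorem~\ref{thm:universal}, with $k=2m+2$ and $\eps$ small, gives
$\pr(N_H=0)\ll H^\eps t^{-m-1}\ll t^{-m}$. \qed

\section{Poisson spacings for $B$-free integers}\label{sec:free}

\subsection{Proof of Theorem~\ref{thm:free}}

Let $q$ be the least common multiple of the elements of $B$. If $gm$ is
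$B$-free then so is $m$. So at most a proportion $1/g$ of the $B$-free
integers are divisible by $g$, and
$$
\kappa(D)\le\sum_{g>D}g^{-2}\ll1/D.
$$
Thus Theorem~\ref{thm:main} applies to every sequence of sets $B$ with
$s\to\infty$. If $M_\gamma$ tended to infinity along some sequence, then
$s\to\infty$ by Theorem~\ref{thm:universal}, and so
$M_\gamma\to\Gamma(\gamma+1)$, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}

Let $\Omega(X)=|\Omega\cap[1,X]|$. We first show, by the method of
\cite{Ha74}, that
\begin{equation}\label{eq:upper}
\Omega(X)\ll rX\qquad\text{for }X\ge y.
\end{equation}
Write $\log X=\log(X/n)+\sum_{d\mid n}\Lambda(d)$ and sum over the
positive $n\le X$ in $\Omega$. Since $\Omega$ is closed under taking
divisors, Chebyshev's estimate gives
$$
\Omega(X)\log X\ll X\sum_{m\in\Omega,\ 1\le m\le X}\frac1m
\le rX\prod_{p\le X}(1-1/p)^{-1}.
$$
The last inequality holds because the integers whose $X$-smooth part is
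$m$ lie in $\Omega$ and have density $m^{-1}\prod_{p\le X}(1-1/p)$. This
proves (\ref{eq:upper}).

Let $n_y$ denote the $y$-smooth part of $n$. Note that $r\gg1/\log y$.
For $X\ge y^2$, (\ref{eq:upper}) gives
$$
\sum_{n\in\Omega,\ 1\le n\le X}\log n_y\le
\sum_{p\le y}\sum_{j\ge1}\Omega(X/p^j)\log p
\ll rX\log y+y^2\ll rX\log y.
$$
Put $v=(\log x/\log y)^{1/2}$. Enlarge $B$ by all $y$-smooth integers in
$(y^v,y^{v+1}]$, and let $\Omega'$ be the resulting sifted set. Its
positive elements are the $n\in\Omega$ with $n_y\le y^v$, so
\begin{equation}\label{eq:trim}
\Omega(X)-\Omega'(X)\ll rX/v\qquad\text{for }X\ge y^2.
\end{equation}
In particular $\Omega'$ has density $(1+o(1))r$.

Fix $k$, and consider distinct positive shifts $h_1,\dots,h_k\ll s$.
Prescribe the values $(n+h_i)_y=a_i\le y^v$. If the conditions
$a_i\mid n+h_i$ are compatible, they confine $n$ to one class modulo
$[a_1,\dots,a_k]\le y^{kv}\le\sqrt x$. On this class, the $k$ linear
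functions $(n+h_i)/a_i$ must have no prime factor up to $y$. Each prime
excludes either every residue or at most $k$ residues. By the
fundamental lemma of the sieve \cite[Chapter~6]{FI}, the number of
solutions $n\le x$ is $(1+o(1))x$ times their density, uniformly in the
$a_i$ and $h_i$.

Summing over the $a_i$ and $h_i$, we see that the correlations of
$\Omega'$ change by a factor $1+o(1)$ when $n$ is drawn from $[1,x]$
instead of a period. By Proposition~\ref{prop:corr}, the counts of
$\Omega'$ in the intervals $n+sJ_i$ therefore converge to independent
Poisson variables. By (\ref{eq:trim}) so do the counts of $\Omega$, with
convergence of their means, and $\Omega(x)\sim rx$. Since
$s\ll\log y$, end effects are negligible, and the proof of
Lemma~\ref{lem:primer} applies with $n$ drawn from $[1,x]$. \qed

\section{Poisson spacings for integers with a divisor in an interval}
\label{sec:interval}

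In this section we prove Theorem~\ref{thm:interval}. Let $T$ be the
number of integers in $(y,z]$, let $q$ be their least common multiple,
and write $r(y,z)$ for the density. No gap exceeds $y+1$, and $r\le T/y$,
so $\Delta_j\le2T$. The condition $z-y\to\infty$ is therefore necessary,
and we assume it from now on.

Write $z=y^{1+u}=y\exp((\log y)^{-\beta})$, and let
$\delta=1-(1+\log\log2)/\log2>0$. We use two consequences of
\cite[Theorem~1]{Fo} (see also \cite{Te}). As $y\to\infty$,
\begin{align}
r(y,z)&\asymp u^\delta(\log(2/u))^{-3/2}&&\text{for }2y\le z\le y^2,
\label{eq:ford1}\\
r(y,z)&=(\log y)^{-\lambda(\beta)+o(1)}&&\text{for }y+1\le z\le2y,
\label{eq:ford2}
\end{align}
uniformly in $z$. Here $\lambda$ is a continuous increasing function on
$[0,\infty)$, with $\lambda(0)=\delta$ and $\lambda(\beta)=\beta$ for
$\beta\ge\log4-1$. By passing to subsequences, it suffices to treat
three ranges.

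\subsection{The range $z-y\ge y/\log^2y$}

Here $s\le\log^4y$ for large $y$. Let $1\le b\le s^3$. Replacing $(y,z)$
by $(y/b,z/b)$ preserves $z/y$, and multiplies $u$ and $\log y$ by
$1+o(1)$. If $z\le2y$, it changes $\beta$ by $o(1)$, and in that case
$s\ge(\log y)^{\delta+o(1)}$. So (\ref{eq:ford1}) and (\ref{eq:ford2})
give $r(y/b,z/b)\le s^{o(1)}r$.

If $gm\in\Omega$, then $m$ has a divisor in $(y/b,z/b]$ for some
$b\mid g$. The proportion of $\Omega$ divisible by $g$ is therefore at
most $\tau(g)s^{o(1)}/g\le s^{o(1)}/g$ for $g\le s^3$, and it is always
at most $s/g$. Squaring and summing over $g>D$ gives
$$
\kappa(D)\ll s^{o(1)}/D+1/s,
$$
and Theorem~\ref{thm:main} applies.

\subsection{The range $y^\theta\le z-y<y/\log^2y$, with $\theta>0$ fixed}

From now on $d,d',d_i$ denote integers in $(y,z]$. Put
$\sigma=\sum_d1/d\sim T/y$. Whenever $z-y<y/\log^2y$, inclusion and
exclusion give
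\begin{equation}\label{eq:sigma}
0\le\sigma-r\le\sum_{d\ne d'}\frac{(d,d')}{dd'}
\le\frac1{y^2}\sum_{g<T}g\Big(\frac{2T}g\Big)^2\ll\sigma^2\log y=o(\sigma).
\end{equation}
So the uniform distribution on $\Omega$ modulo $q$ is bounded by a
constant times the distribution of $dm$, where $d$ is uniform in $(y,z]$
and $m$ is uniform modulo $q$. For two independent such products,
$$
(dm,d'm',q)\le(d,d')\,(d,m')\,(m,d')\,(m,m',q).
$$
We have $\pr(g\mid d)\le1/g+1/T$, and $(d,d')<T$ unless $d=d'$. Hence
each of the four factors exceeds $X$ with probability
$O(1/X+(\log y)/T)$, and
$$
\kappa(D)\ll D^{-1/4}+(\log y)/T.
$$
Since $s\le y+1$ and $T\gg y^\theta$, Theorem~\ref{thm:main} applies.

\subsection{The range $z-y=y^{o(1)}$}

In this range we argue directly. For an interval $I\subset[1,y]$, let
$N_d(I)\in\{0,1\}$ be the number of multiples of $d$ in $n+I$, and put
$N'(I)=\sum_dN_d(I)$.

Let $d_1,\dots,d_k$ be distinct. The congruences
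$n\equiv-h_i\pmod{d_i}$ are compatible exactly when
$h_i\equiv h_j\pmod{(d_i,d_j)}$ for all $i<j$, and they then hold with
probability $1/[d_1,\dots,d_k]$. The compatible vectors $\vh$ have
density $[d_1,\dots,d_k]/(d_1\cdots d_k)$ and period at most $T^{k^2}$.
Hence, for intervals $I_i\subset[1,y]$,
$$
\E\prod_iN_{d_i}(I_i)=\prod_i\frac{|I_i|}{d_i}+O_k\big(T^{k^2}/y\big).
$$
Also $N_d(I)N_d(I')=N_d(I\cap I')$. Since $T=y^{o(1)}$, every joint
moment of fixed order of the variables $N'(I)$, centred or not, is
within $y^{-1+o(1)}$ of its value in the model where the residues of $n$
modulo the various $d$ are independent.

In that model each $d$ contributes to $N'(sJ)$ with probability
$O(1/T)=o(1)$, and $\sigma s\to1$ by (\ref{eq:sigma}). So for disjoint
$J_i$ the moments of the $N'(sJ_i)$ tend to those of independent Poisson
variables. Moreover $\E(N'(sJ)-N(sJ))\ll s(\sigma-r)=o(1)$, and
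Lemma~\ref{lem:primer} gives the Poisson law.

Finally, for $s\le H\le y$ the comparison and (\ref{eq:ros}) give
$$
\E\big(N'([1,H])-\sigma H\big)^{2m}\ll_m(\sigma H)^m.
$$
As $N_H=0$ exactly when $N'([1,H])=0$, this proves (\ref{eq:void}) with
$C=O_m(1)$. For $H>y$ we always have $N_H\ge1$. The proof of
Theorem~\ref{thm:interval} is complete. \qed

\section{Counterexamples}\label{sec:counter}

We end with two examples showing the limits of these results.

\subsection{A set of multiples with large moments}

Let $q=[1,2,\dots,Q]$, and let $\Omega$ be the set of multiples of
$\{q/b:1\le b\le Q\}$. Then $\Omega/q$ is the Farey sequence of order
$Q$. It has $F=\sum_{b\le Q}\phi(b)\asymp Q^2$ terms in a period, so
$s=q/F$ and $\log s\sim Q$. Between consecutive fractions with
denominators $b$ and $b'$ the normalized gap is $F/(bb')\gg1$. Thus the
spacings do not become Poisson distributed. Moreover
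$$
M_2\ge\frac F{Q^2}\sum_{b\le Q}\frac{\phi(b)}{b^2}\gg\log\log s,
$$
and the single gap between $0$ and $1/Q$ gives
$M_\gamma\gg_\gamma(\log s)^{\gamma-2}$. So Erd\H{o}s's bound fails for
general sets of multiples, and Theorem~\ref{thm:universal} is false with
$\eps=0$.

\subsection{Sieving by other residue classes}

Remove from $\Z$ the class $2^{j-1}$ modulo $2^j$, for $1\le j\le k$.
The multiples of $2^k$ remain, and every $\Delta_j$ equals $1$. So the
Poisson law of Theorem~\ref{thm:free} does not extend to the removal of
one arbitrary class for each modulus. For pairwise coprime moduli the
choice of classes is irrelevant, by the Chinese remainder theorem.

\end{document}
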